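\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{algorithm, algorithmic}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{contribution}{Contribution}

\def\bbR{\mathbb{R}}
\def\bbZ{\mathbb{Z}}
\renewcommand{\P}{\operatorname{\mathbb{P}}}

\begin{document}

\title{Estimation of the Global Mode of a Density: \\ A Short Proof of Minimax Adaptation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arias-Castro, Qiao and Zheng showed that recursively refining a histogram locates the mode of a density on $\bbR^d$ at the minimax rate $n^{-1/(d+2\beta)}$, with no knowledge of the exponent $\beta$ at which the density falls off from its mode. We give a short, self-contained proof of this theorem, with a somewhat sharper bound and fewer conditions. The idea is to compare each bin directly with the bin that contains the mode. One application of Markov's inequality controls this comparison. Discarding points from the other bins can only favor the bin of the mode, so the recursion requires no further probabilistic analysis. We also obtain the matching lower bound from a pair of mirror-image densities.
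\end{abstract}

\section{Introduction}
\label{sec:intro}

The global mode of a density is the point where it attains its maximum. Since \cite{parzen1962} and \cite{chernoff1964}, the usual way to estimate it has been to maximize an estimate of the density; \cite{chacon2020} surveys the subject. \cite{aqz2022}, henceforth AQZ, study what happens when that estimate is a histogram. Their main result, Theorem~3 in the arXiv version (whose numbering we use), is that a procedure which repeatedly zooms in on the fullest bin adapts to the behavior of the density at its mode, at no cost in the rate.

In this note we give a simpler proof of that theorem. We do the same for the two results that accompany it, the bound for a single histogram and the minimax lower bound. The estimators are those of AQZ, unchanged. Their results on running time are a separate matter, which we do not revisit.

\subsection{Working assumptions}
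\label{sec:setting}

The setting is that of AQZ. The sample $X_1, \dots, X_n$ is iid from a density $f$ on $\bbR^d$ with mode $x_0$ and height $M := f(x_0)$. For some $\beta > 0$, $0 < c_0 < C_0$ and $0 < h_0 \le D$,
\begin{align}
c_0 \|x-x_0\|^\beta \le M - f(x) &\le C_0 \|x-x_0\|^\beta && \text{if } \|x-x_0\| \le h_0, \label{near} \\
M - f(x) &\ge c_0 h_0^\beta && \text{if } \|x-x_0\| \ge h_0, \label{away} \\
f(x) &= 0 && \text{if } \|x-x_0\| > D. \label{compact}
\end{align}
The last condition is their assumption of compact support, with the radius named. The radius enters our constants, as it does implicitly in their proofs. In Appendix~\ref{sec:support} we show that this is unavoidable for the theorems as stated, and we remove the dependence for small bins and bounded errors.

\subsection{Convergence rates}

For $\beta = 2$ and $d = 1$, the minimax rate was found by \cite{donoho1991}. AQZ obtain the rate $n^{-1/(d+2\beta)}$ for all $\beta$ and $d$. Related bounds, which carry logarithmic factors, are given by \cite{dasgupta2014} for nearest neighbors and by \cite{henneuse2024} for densities with several modes.

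To analyze a histogram, AQZ place a threshold between the count at the mode and the counts far from it. They apply Bernstein's inequality on each side of the threshold, group the far bins into shells, and estimate the resulting sum by an integral. For the lower bound they perturb a density by a piecewise formula, and check its mass and its decay piece by piece.

\begin{contribution}
We replace the analysis of the histogram by one exponential moment of a difference of two counts (Lemma~\ref{lem:rival}), which is valid for every bin size. For the lower bound we use two densities that are reflections of each other, so that there is no mass to balance.
\end{contribution}

The exponential moment is the classical device of \cite{chernoff1952}. When optimized, it gives the exponent that governs the error of the empirical mode of a discrete distribution; see \cite[Th~1]{arnal2024}. Here no optimization is needed, as one choice of the parameter serves all the bins. The lower bound uses Le Cam's two-point method \cite[Ch~2]{tsybakov2009}, as does that of AQZ.

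\subsection{Parameter tuning}

The best bin size depends on $\beta$. \cite{klemela2005} selects a bandwidth by Lepski's method, under smoothness assumptions. AQZ instead refine the histogram recursively, in the spirit of \cite{robertson1974} and \cite{sager1979}. The difficulty in analyzing their procedure is that each histogram is built from the points in a window chosen using the same data. They address it by indicating that their single-scale argument can be modified to apply to the restricted density. We know of no other proof of their theorem.

\begin{contribution}
We show that no such modification is needed. The event in Lemma~\ref{lem:rival} concerns the full sample, and it controls the recursion deterministically. This yields the theorem of AQZ with a sharper bound, for every scale multiplier $b \ge 2$, and without their condition relating the deviation to the sample size.
\end{contribution}

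From their proof we keep the union bound over the scales coarser than the target accuracy.

\subsection{Content}

Section~\ref{sec:mono} treats a single histogram and the lower bound. Section~\ref{sec:multi} treats the recursive procedure. The proof of the main result consists of Lemma~\ref{lem:rival} and the argument following Theorem~\ref{thm:multi}, and uses nothing else.

\subsection{Notation}

We write $\|\cdot\|$ for the supnorm and set $\gamma := d + 2\beta$. Unless stated otherwise, a constant depends only on $d, \beta, c_0, C_0, h_0, D$. The number of observations in a set $B$ is $N(B)$. Given a bin size $h > 0$, bin $k \in \bbZ^d$ is the cube $B_k := \prod_i [k_i h, (k_i+1)h)$, with probability $p_k$ and count $N_k$. The bin containing $x_0$ has index $k_0$. Note that
\begin{equation}
\label{index}
(\|k-k_0\| - 1) h \le \|x - x_0\| \le (\|k-k_0\| + 1) h, \quad \text{for } x \in B_k.
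\end{equation}
In both algorithms, ties are broken arbitrarily.

\section{Known decay rate: a single histogram}
\label{sec:mono}

\subsection{Method}

When $\beta$ is known, it is enough to look for the fullest bin of one histogram.

\begin{algorithm}[!htpb]
\caption{Single histogram (AQZ)}
\label{alg:mono}
\begin{algorithmic}
\STATE {\bf Input:} the sample and a bin size $h > 0$
\STATE Find a bin $\hat k$ with the largest count
\STATE {\bf Return} $\hat x := \hat k h$
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{thm:mono}
There is a constant $A \ge 1$ such that, for all $n \ge 1$ and $h > 0$, the output of Algorithm~\ref{alg:mono} satisfies
$\P(\|\hat x - x_0\| > A h) \le A \exp(-n h^\gamma)$.
\end{theorem}

This contains Theorem~1 of AQZ, where the exponent is $-n h^\gamma/A$. We derive it from a statement about all the bins that could be chosen. Call bin $k$ a {\em rival} if it is nonempty and $N_k \ge N_{k_0}$.

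\begin{lemma}
\label{lem:rival}
There are constants $q \ge 1$ and $K \ge e$ such that, for all $n \ge 1$ and $h > 0$, the event
\[
U(h) := \big\{\text{at bin size $h$, some rival $k$ has } \|k - k_0\| > q\big\}
\]
has probability at most $K \exp(-n h^\gamma)$.
\end{lemma}

\begin{proof}
Integrating \eqref{near} over the ball of radius $h_0$ gives $M \le \bar M := (2h_0)^{-d} + C_0 h_0^\beta$. With $C := \bar M/h_0^\beta$ and $c := c_0 (h_0/D)^\beta$, the assumptions then imply
\begin{equation}
\label{global}
f(x) \ge M - C \|x-x_0\|^\beta \ \text{ for all } x,
\qquad
f(x) \le M - c \|x-x_0\|^\beta \ \text{ if } f(x) > 0.
\end{equation}
Let $L := C + \bar M$ and $\lambda := n h^\gamma$. Since $K \ge e$, we may assume that $\lambda \ge 1$.

{\em One bin against the mode.}
Let $B$ be a set of probability $p$, disjoint from $B_{k_0}$, and let $z := 1 + h^\beta$. Each observation contributes an independent factor $z$, $1/z$ or $1$ to $z^{N(B) - N_{k_0}}$. By Markov's inequality,
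\[
\P\big(N(B) \ge N_{k_0}\big)
\le \big(1 + (z-1) p - (1 - 1/z) p_{k_0}\big)^n
\le \exp\big(- n h^\beta (p_{k_0}/z - p)\big).
\]
As $h^d (M - C h^\beta) \le p_{k_0} \le h^d \bar M$, we have $p_{k_0}/z \ge p_{k_0} - h^\beta p_{k_0} \ge h^d (M - L h^\beta)$. Hence
\begin{equation}
\label{duel}
p \le h^d \big(M - (L + w) h^\beta\big)
\quad \Longrightarrow \quad
\P\big(N(B) \ge N_{k_0}\big) \le e^{-\lambda w}.
\end{equation}

{\em All the far bins.}
Bins of probability zero are almost surely empty. Any other bin $k = k_0 + j$, $j \ne 0$, contains a point $x$ with $f(x) \ge p_k/h^d > 0$. By \eqref{global} and \eqref{index}, it satisfies the premise of \eqref{duel} with $w = w_j := c (\|j\| - 1)^\beta - L$. Fix an integer $q$ with $c q^\beta \ge L + 1$. If $\|j\| > q$, then $w_j \ge 1$, and so $\lambda w_j \ge \lambda + w_j - 1$. Therefore
\begin{equation}
\label{series}
\P(U(h)) \le \sum_{\|j\| > q} e^{-\lambda w_j} \le e^{1-\lambda} \sum_{\|j\| > q} e^{-w_j}.
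\end{equation}
The last series does not involve $n$ or $h$, and it converges because $w_j$ grows like a power of $\|j\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
The fullest bin is a rival, so outside $U(h)$ we have $\|\hat x - x_0\| \le (q+1) h$ by \eqref{index}. Take $A := \max\{K, q+1\}$.
\end{proof}

\subsection{Information bound}

With $h$ a multiple of $n^{-1/\gamma}$, Theorem~\ref{thm:mono} gives the rate $n^{-1/\gamma}$. The next result shows that no estimator does better. It is Theorem~2 of AQZ, except that $c_0$ and $C_0$ may now be prescribed.

\begin{theorem}
\label{thm:lower}
Given $d$, $\beta > 0$ and $0 < c_0 < C_0$, there are $h_0$, $D$ and $A$ with the following property. For every $n \ge 1$, there are two densities satisfying \eqref{near}-\eqref{away}-\eqref{compact}, with modes at distance $n^{-1/\gamma}/A$, such that any test between them based on $n$ observations has average probability of error at least $1/5$.
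\end{theorem}

\begin{proof}
Let $\rho := (C_0/c_0)^{1/\beta} > 1$ and $h := n^{-1/\gamma}/(2A)$. Pick $\theta \in \bbR^d$ with $\|\theta\| = h$, and define
\[
\psi_\pm(x) := \min\big\{\rho \|x \mp \theta\|,\ \|x\| + h\big\},
\qquad
f_\pm(x) := \big(m - c_0 \psi_\pm(x)^\beta\big)_+,
\]
where $m$ is chosen so that $\int f_+ = 1$. Since $f_-(x) = f_+(-x)$, both functions are densities.

{\em The assumptions hold.}
We have $\|x \mp \theta\| \le \psi_\pm(x) \le \rho \|x \mp \theta\|$, so that
\[
\big(m - C_0 \|x \mp \theta\|^\beta\big)_+ \le f_\pm(x) \le \big(m - c_0 \|x \mp \theta\|^\beta\big)_+.
\]
Integrating shows that $m_0 \le m \le m_1$, where $m_0, m_1 > 0$ are the values that make $(m_0 - c_0\|x\|^\beta)_+$ and $(m_1 - C_0\|x\|^\beta)_+$ densities. The same display then gives \eqref{near}-\eqref{away}-\eqref{compact}, with mode $\pm\theta$, $h_0 := (m_0/c_0)^{1/\beta}$ and $D := (m_1/c_0)^{1/\beta}$.

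{\em The densities are close.}
Let $R := (\rho+1)/(\rho-1)$. If $\|x\| \ge R h$, then $\psi_\pm(x) = \|x\| + h$, and so $f_+(x) = f_-(x)$. Otherwise both values lie in $[m - \varepsilon, m]$, where $\varepsilon := c_0 (R+1)^\beta h^\beta$. For $A$ large enough, independently of $n$, we thus have $\varepsilon \le m_0/2$ and
\[
H^2 := \int \big(\sqrt{f_+} - \sqrt{f_-}\big)^2 \le (2Rh)^d \frac{\varepsilon^2}{2 m_0} \le \frac1{5n}.
\]
Let $F_\pm$ denote the joint densities of the sample. The two error probabilities of a test add up to at least $\int \min(F_+, F_-)$. By the Cauchy--Schwarz inequality and $\int \max(F_+, F_-) \le 2$,
\[
\int \min(F_+, F_-) \ge \frac12 \Big(\int \sqrt{F_+ F_-}\Big)^2 = \frac12 \big(1 - H^2/2\big)^{2n} \ge \frac12 (1 - n H^2) \ge \frac25. \qedhere
\]
\end{proof}

\section{Unknown decay rate: recursive refinement}
\label{sec:multi}

When $\beta$ is unknown, AQZ go through a geometric sequence of bin sizes, each time keeping only the observations near the fullest bin.

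\subsection{Method}

In Algorithm~\ref{alg:multi}, the multiplier $b$ need not be an integer, so the bins of successive passes need not be nested. We assume that $n \ge b^d$, since otherwise no pass is made and the output is undefined.

\begin{algorithm}[!htpb]
\caption{Recursive refinement (AQZ)}
\label{alg:multi}
\begin{algorithmic}
\STATE {\bf Input:} the sample, a scale multiplier $b \ge 2$ and a margin $\kappa \ge 0$
\STATE Declare all observations active, and let $s_{\max} := \lfloor \log n/(d \log b) \rfloor$
\FOR{$s = 1, \dots, s_{\max}$}
\STATE At bin size $b^{-s}$, find a bin $\hat k(s)$ with the most active observations
\STATE Deactivate the observations in the bins $k$ with $\|k - \hat k(s)\| > \kappa$
\ENDFOR
\STATE {\bf Return} $\hat x := \hat k(s_{\max})\, b^{-s_{\max}}$
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{thm:multi}
There is a constant $A \ge 1$ such that, for all $b \ge 2$, $\kappa \ge A$ and $t > 0$, the output of Algorithm~\ref{alg:multi} satisfies
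\[
\P\big(\|\hat x - x_0\| > t\, n^{-1/\gamma}\big) \le A \exp\Big(- \Big(\frac{t}{3 \kappa b}\Big)^\gamma\Big).
\]
\end{theorem}

\begin{proof}
Take $A := \max\{2K, q+1, D\}$, with $q$ and $K$ from Lemma~\ref{lem:rival}. Let $\delta := t n^{-1/\gamma}$ and $v := (t/(3\kappa b))^\gamma$. We may assume that $v \ge 1$, as the bound otherwise exceeds $1$.

Each chosen bin contains an active observation, which survives that pass. So the last chosen bin contains an observation $X$ that survives every pass, and $\|\hat x - X\| \le b^{-s_{\max}}$. In particular $\|\hat x - x_0\| \le D + 1 \le 3\kappa$ almost surely, and we may assume that $\delta < 3\kappa$.

Let $\sigma \ge 1$ be the least integer with $3 \kappa b^{-\sigma} \le \delta$. By minimality, $n b^{-\sigma\gamma} \ge v \ge 1$. As $\gamma > d$, this also shows that $\sigma \le s_{\max}$.

{\em The mode is not lost.}
Suppose that none of $U(b^{-1}), \dots, U(b^{-\sigma})$ occurs, and let $k_0(s)$ index the bin of size $b^{-s}$ that contains $x_0$. We show by induction on $s \le \sigma$ that $\|\hat k(s) - k_0(s)\| \le q$, and that every observation within distance $b^{-s}$ of $x_0$ survives pass $s$.

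These observations are active when pass $s$ begins, trivially if $s = 1$ and by induction otherwise. So bin $k_0(s)$ competes with its full count, while every other bin competes with at most its full count. The chosen bin is therefore a rival {\em for the full sample}, and $\|\hat k(s) - k_0(s)\| \le q$. The observations in question lie in bins with $\|k - k_0(s)\| \le 1$, hence with $\|k - \hat k(s)\| \le q + 1 \le \kappa$, and so they survive. This completes the induction.

Since $X$ survives pass $\sigma$, its bin at that pass has $\|k - k_0(\sigma)\| \le \kappa + q$. By \eqref{index},
\[
\|\hat x - x_0\| \le \|\hat x - X\| + \|X - x_0\| \le b^{-\sigma} + (\kappa + q + 1) b^{-\sigma} \le 3 \kappa b^{-\sigma} \le \delta.
\]

{\em Summing over the scales.}
For $s = \sigma - i$ with $i \ge 0$, we have $n b^{-s\gamma} \ge 2^i v \ge v + i$. By Lemma~\ref{lem:rival},
\[
\P(\|\hat x - x_0\| > \delta) \le \sum_{s=1}^{\sigma} \P\big(U(b^{-s})\big) \le K e^{-v} \sum_{i \ge 0} e^{-i} \le 2 K e^{-v}. \qedhere
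\]
\end{proof}

For comparison, here is the bound in the form given in Theorem~3 of AQZ. They state it under the further conditions $b \ge A'$, $t \ge 1$ and $(\kappa+1) b^2/t \le n^{2\beta/(d\gamma)}$, which we do not need.

\begin{corollary}
\label{cor:aqz}
There is a constant $A'$ such that, for all $b \ge 2$, $\kappa \ge A'$ and $t > 0$, the output of Algorithm~\ref{alg:multi} satisfies
\[
\P\big(\|\hat x - x_0\| > t\, n^{-1/\gamma}\big) \le \frac{A'}{\log b} \Big(\frac{\kappa b^2}{t}\Big)^\gamma \exp\Big(- \frac1{A'} \Big(\frac{t}{\kappa b^2}\Big)^\gamma\Big).
\]
\end{corollary}

\begin{proof}
Let $u := (t/(\kappa b^2))^\gamma$, so that $v = (b/3)^\gamma u \ge 3^{-\gamma} u \max\{1, \log b\}$. Apply Theorem~\ref{thm:multi} and the inequality $e^{-v} \le (2/v) e^{-v/2}$, and take $A' := 2 \cdot 3^\gamma A$.
\end{proof}

Thus, for fixed $b \ge 2$ and fixed $\kappa \ge A$, Algorithm~\ref{alg:multi} attains the rate of Theorem~\ref{thm:lower} without being given $\beta$. The proof also shows why adaptation costs nothing. The passes finer than $b^{-\sigma}$ may be pure noise, but they cannot leave the current window, while the failure probabilities of the coarser passes are dominated by a geometric series.

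\appendix

\section{The role of the support}
\label{sec:support}

Nothing in this appendix is needed for the results above. AQZ describe their constants as depending on those in \eqref{near} and \eqref{away}. We explain here when $D$ can be left out of that list.

It cannot be left out if $h$ and $t$ are unrestricted, as they are from above in their statements and in ours. Let $g$ satisfy \eqref{near}-\eqref{away}-\eqref{compact}, and let $f(x) := \frac23 g(x) + \frac13 g(x - y)$ with $\|y\| > 2D$. Then $f$ satisfies \eqref{near}-\eqref{away} with $c_0/3$ in place of $c_0$, whatever $y$ is. With probability $3^{-n}$ the whole sample comes from the second component, and both algorithms then make an error that tends to infinity with $\|y\|$. If the constants were free of the support, we could fix $h$ or $t$ so large that the claimed bound is below $3^{-n}$, and then reach a contradiction by letting $\|y\| \to \infty$.

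For small bins and bounded errors, on the other hand, compact support is not needed at all.

\begin{proposition}
Assume only \eqref{near} and \eqref{away}. There is $h_1 > 0$ such that Lemma~\ref{lem:rival} and Theorem~\ref{thm:mono} hold for $h \le h_1$, and Theorem~\ref{thm:multi} and Corollary~\ref{cor:aqz} hold when, in addition to their hypotheses, $b \ge 1/h_1$ and $t n^{-1/\gamma} < 3\kappa$. Here $h_1$ and all the constants depend only on $d, \beta, c_0, C_0, h_0$.
\end{proposition}

\begin{proof}
Apart from Lemma~\ref{lem:rival}, the radius $D$ was used only to dispose of the case $\delta \ge 3\kappa$ in Theorem~\ref{thm:multi}. So it suffices to prove the lemma for $h \le h_1$. The implication \eqref{duel} does not use \eqref{compact}. Define $q$ and $w_j$ as before, but with $c := c_0$, and let $\eta := c_0 h_0^\beta/2$, which is at most $M/2$ by \eqref{away}.

In each bin with $\|k - k_0\| > q$, pick a point $x$ with $f(x) \ge p_k/h^d$. The bins for which $\|x - x_0\| \le h_0$ are handled by \eqref{series}. By \eqref{away}, each remaining bin has probability at most $p_* := h^d (M - \eta)$, and $p_* \ge \eta h^d$. List these bins and merge them into consecutive groups, starting a new group whenever the next bin would raise the probability of the current one above $p_*$. Two consecutive groups have total probability above $p_*$, so there are at most $1 + 2/(\eta h^d)$ groups.

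A group that contains a rival has count at least $N_{k_0}$. Moreover, \eqref{duel} applies to each group with $w := \eta h^{-\beta} - L$, and $w \ge 1$ for $h \le h_1 := (\eta/(L+1))^{1/\beta}$. The groups therefore add at most
\[
\big(1 + 2/(\eta h^d)\big) \exp\big(L - \eta h^{-\beta}\big)
\]
to the last series in \eqref{series}, and this quantity is bounded over $0 < h \le h_1$.
\end{proof}

\end{document}
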